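\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lin}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Locally uniformly rotund Read norms]{Read norms with a residual set of norm attaining functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Read norm, the norm attaining functionals contain no two-dimensional subspace, and so no subspace of finite codimension greater than one is proximinal. We prove that every separable Banach space containing $c_0$ has a locally uniformly rotund Read norm, which can be taken Fr\'echet differentiable when the dual is separable. For such a norm the norm attaining functionals are residual and every proximinal hyperplane is strongly proximinal. This answers a question of Kadets, L\'opez, Mart\'{\i}n and Werner and two questions of Mart\'{\i}n. The construction does not need a countable total set of functionals. It gives Read norms on $C(K)$ for all infinite linearly ordered compacta and all one-point compactifications of infinite trees, including spaces which have neither a strictly convex nor a smooth norm.
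\end{abstract}

\maketitle

\section{Introduction}

A closed subspace $Y$ of a real Banach space $X$ is \emph{proximinal} if each point of $X$ has a nearest point in $Y$. For a hyperplane this means being the kernel of a norm attaining functional, so proximinal hyperplanes always exist. Singer \cite[Problem~2.1]{Singer} asked whether the same is true in codimension two. Godefroy \cite[Problem~III]{Godefroy} asked whether the set $\NA(X)$ of norm attaining functionals must contain a two-dimensional subspace. The questions are related, since a proximinal subspace of finite codimension has its annihilator inside $\NA(X)$. Read \cite{Read} answered the first one negatively by renorming $c_0$, and Rmoutil \cite{Rmoutil} proved that Read's space also settles the second.

Following Kadets, L\'opez, Mart\'{\i}n and Werner \cite{KLMW}, we call an equivalent norm a \emph{Read norm} if its set of norm attaining functionals contains no two-dimensional subspace. These authors found Read norms on all subspaces of $\ell_\infty$ which contain $c_0$. Mart\'{\i}n then obtained versions for every finite codimension \cite{Martin1}, and a norm for which $\NA(X)$ meets each plane in at most two lines \cite{Martin2}.

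The method of \cite{KLMW} and \cite{Martin2} starts from a norm for which $\Lin\NA(X)$ is so small that it misses a separable weak-star dense operator range. This requires a countable total set of functionals. It is also at odds with good convexity: for a locally uniformly rotund (LUR) norm, $\NA(X)$ is residual and spans $X^*$ \cite[Proposition~2.23]{BG}. The examples studied in \cite{KLM} and \cite[\S4]{KLMW} lie at the other extreme, as all slices of their unit balls have large diameter. The following questions were left open.
\begin{enumerate}
\item[(Q1)] Can $\NA(X)$ be residual and still contain no two-dimensional subspace? This is asked in \cite{KLMW} after Proposition~5.6. The weaker property of being weakly LUR is asked about there after Proposition~3.4.
\item[(Q2)] Can an infinite-dimensional space have strongly proximinal hyperplanes but no proximinal subspace of codimension two? Can the same happen with codimensions $n$ and $n+1$? These are the two problems of \cite[\S3]{Martin1}.
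\item[(Q3)] For which compact spaces $K$ does $C(K)$ have a Read norm \cite[Problem~5.2]{KLMW}?
\end{enumerate}

We answer (Q1) and (Q2) affirmatively: every separable space containing $c_0$ has an LUR Read norm. On $c_0$ itself the norm can also be Fr\'echet differentiable. Thus the phenomenon discovered by Read is not caused by bad local geometry, nor by a shortage of norm attaining functionals.

The same construction works for every space which contains $c_0$ and carries countably many Lipschitz convex functions distinguishing each $x\neq0$ from $-x$. We call the latter property orientability. It covers all spaces which inject into an LUR space, and also many spaces with no strictly convex norm. This gives a positive answer to (Q3) for large classes of compacta, although we do not reach a description of all $K$.

From Read we take the idea of perturbing a norm which is flat along the basis $(e_n)$ of $c_0$. An LUR norm is never flat, so the linear independence arguments of the papers above are not available. We use instead a norm which, at each point, is very nearly flat along infinitely many $e_n$. The derivative of our perturbation along $e_n$ oscillates with a frequency which grows with $n$. On a plane of norm attaining functionals, nested intervals then produce one functional for which this derivative has the wrong sign for \emph{all} large $n$, and this is a contradiction.

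The paper is organised as follows. Section~\ref{sec:prelim} introduces orientable spaces and the two ingredients of the norm. The main theorem is proved in Section~\ref{sec:main} and applied to (Q1)--(Q3) in Section~\ref{sec:appl}. In Section~\ref{sec:limits} we show that orientability is necessary for a conclusion of the kind we obtain. We also observe there that \cite[Problem~5.4]{KLMW}, on the scope of the earlier method, has a negative answer.

\subsection{Notation and terminology}
Banach spaces are real and subspaces are closed, unless the contrary is clear. We write $S_X$ for the unit sphere of $X$, and $\NA(X,p)$ when the norm $p$ has to be specified. A norm is LUR if $x_m\to x$ whenever $x,x_m\in S_X$ and $\|x+x_m\|\to2$. Equivalently, $x_m\to x$ whenever
\[
\tfrac12\|x\|^2+\tfrac12\|x_m\|^2-\bigl\|\tfrac12(x+x_m)\bigr\|^2\longrightarrow0 .
\]
A proximinal subspace $Y$ is \emph{strongly proximinal} \cite{GI} if, for every $x$, each sequence $(y_m)$ in $Y$ with $\|x-y_m\|\to\dist(x,Y)$ approaches the set of nearest points to $x$ in $Y$. Our reference for renorming theory is \cite{DGZ}.

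\section{Preliminaries}\label{sec:prelim}

We begin with the substitute for a countable total set of functionals.

\begin{definition}
A sequence $(B_m)$ of real functions on a Banach space $X$ \emph{separates antipodes} if for every $x\neq0$ there is $m$ with $B_m(x)\neq B_m(-x)$. The space $X$ is \emph{orientable} if some sequence of Lipschitz convex functions separates antipodes.
\end{definition}

Recall that a convex $L$-Lipschitz function $B$ on a subspace $W$ extends to a function with the same properties on the whole space, by the formula $x\mapsto\inf_{w\in W}\bigl(B(w)+L\|x-w\|\bigr)$.

\begin{lemma}\label{lem:stab}
A Banach space $X$ is orientable in each of the following cases.
\begin{enumerate}
\item[(a)] There are bounded operators $T_n$ from $X$ into orientable spaces with $\bigcap_n\ker T_n=\{0\}$.
\item[(b)] There is a subspace $Y$ such that $Y$ and $X/Y$ are orientable.
\end{enumerate}
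\end{lemma}

\begin{proof}
For (a), compose the given functions with the operators $T_n$. For (b), use the extensions of the functions on $Y$, together with the functions on $X/Y$ composed with the quotient map.
\end{proof}

Here are our two sources of orientable spaces. The well-ordering device in the first proof is the one from Stone's theorem on paracompactness.

\begin{prop}\label{prop:LUR}
Every space with an equivalent LUR norm is orientable.
\end{prop}

\begin{proof}
Work with the LUR norm and well-order $S_{X^*}$ as $(f_\alpha)$. Let $F_n$ be the set of those $x\in S_X$ for which there is $\alpha$ such that
\[
f_\alpha(x)\geq\tfrac12+\tfrac1n \qquad\text{and}\qquad |f_\beta(x)|\leq\tfrac12\quad(\beta<\alpha).
\]
Considering the first $\alpha$ with $|f_\alpha(x)|>\frac12$, we see that the sets $F_n$ and $-F_n$ cover $S_X$. If $x,w\in F_n$, then evaluation at the smaller of their two indices gives $\|x+w\|\geq1/n$.

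For $F_n\neq\emptyset$ put
\[
B_n(x)=\sup\{f(x)\colon f\in S_{X^*},\ f(w)=1\text{ for some }w\in F_n\}.
\]
This function is sublinear and $1$-Lipschitz. Let $x\in F_n$, so that $B_n(x)=1$. If also $B_n(-x)=1$, there are $w_k\in F_n$ with $\|w_k-x\|\to2$. Then $w_k\to-x$ by the LUR property, which contradicts $\|x+w_k\|\geq1/n$. By homogeneity, $(B_n)$ separates antipodes.
\end{proof}

The next criterion uses sums over finite chains, in the spirit of \cite{HJNR}. Let $(\Gamma,\prec)$ be an infinite linearly ordered set and let $x\in\ell_\infty(\Gamma)$ have norm one. A chain $\gamma_1\prec\dots\prec\gamma_k$ is \emph{alternating} for $x$ if $|x(\gamma_l)|>\frac12$ for all $l$ and the signs of the numbers $x(\gamma_l)$ alternate.

\begin{prop}\label{prop:order}
Let $X$ be a subspace of $\ell_\infty(\Gamma)$. If for every $x\in S_X$ the alternating chains have bounded length, then $X$ is orientable.
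\end{prop}

\begin{proof}
The functions
\[
B_k(x)=\sup\Bigl\{\sum_{l=1}^k(-1)^{l-1}x(\gamma_l)\colon \gamma_1\prec\dots\prec\gamma_k\Bigr\}
\]
are sublinear and Lipschitz. Fix $x\in S_X$. The equality $\max\{B_k(x),B_k(-x)\}=k$ holds for $k=1$ and fails for large $k$. Let $k$ be the largest integer for which it holds, and suppose that $B_k(x)=B_k(-x)=k$.

For $0<\eps<\frac12$ there are then two alternating chains of length $k$ on which $|x|>1-\eps$, and which start with opposite signs. Their first points are distinct. Placing the smaller of these two points in front of the other chain gives an alternating chain of length $k+1$ on which $|x|>1-\eps$. Letting $\eps\to0$, we contradict the choice of $k$. So $B_k(x)\neq B_k(-x)$.
\end{proof}

The first ingredient of the norm is a convex function whose partial derivatives oscillate. Let $Q=[-1,1]^{\N}$ and $\delta_j=10^{-5^j}$. For $s\in Q$ define
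\[
G_j(s)=\sum_{i<j}8^{-i}\sin(3^js_i),\qquad
R(s)=\sum_{j=1}^\infty\bigl(\delta_j^3s_j^2+\delta_j^2\,s_jG_j(s)\bigr).
\]
Note that $|G_j|\leq\frac17$, that $R$ is even, and that $R(0)=0$.

\begin{lemma}\label{lem:R}
The function $R$ has the following properties.
\begin{enumerate}
\item[(a)] Its partial derivatives exist and satisfy $|\partial_jR-\delta_j^2G_j|\leq3\delta_j^3$.
\item[(b)] $|R(s)-R(s')|\leq\sum_j\delta_j^2|s_j-s_j'|$ for $s,s'\in Q$.
\item[(c)] $R(s)-\frac12\sum_j\delta_j^3s_j^2$ is convex on $Q$. In particular $R\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\geq2$ we have $\delta_j=\delta_{j-1}^5\leq100^{-j}\delta_{j-1}^3$. Hence
\begin{equation}\label{eq:delta}
\sum_{j>i}9^j\delta_j\leq\delta_i^3\qquad(i\in\N).
\end{equation}
Termwise differentiation is legitimate and gives
\[
\partial_jR(s)=\delta_j^2G_j(s)+2\delta_j^3s_j+8^{-j}\sum_{m>j}\delta_m^2\,3^ms_m\cos(3^ms_j).
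\]
So (a) follows from \eqref{eq:delta}. In particular $|\partial_jR|\leq\delta_j^2$. Since $R$ is continuous for the product topology, (b) follows by changing one coordinate at a time.

For (c), let $R_N$ be the $N$-th partial sum of the series. Its second derivative at $s$ in a direction $v\in\R^N$ equals
\[
2\sum_{j\leq N}\delta_j^3v_j^2+\sum_{i<j\leq N}8^{-i}\delta_j^2\bigl(2\cdot3^j\cos(3^js_i)v_iv_j-9^js_j\sin(3^js_i)v_i^2\bigr).
\]
We have $2\cdot3^j\delta_j^2|v_iv_j|\leq\delta_j^3v_j^2+9^j\delta_jv_i^2$. By \eqref{eq:delta}, the modulus of the second sum is therefore at most
\[
\frac17\sum_{j\leq N}\delta_j^3v_j^2+2\sum_{i\leq N}8^{-i}v_i^2\sum_{j>i}9^j\delta_j
\leq\sum_{j\leq N}\delta_j^3v_j^2 .
\]
Thus $R_N(s)-\frac12\sum_{j\leq N}\delta_j^3s_j^2$ is convex, and we let $N\to\infty$. Finally, an even convex function which vanishes at $0$ is non-negative.
\end{proof}

The second ingredient is a family of seminorms which measure tails. For the rest of this section, $X_0$ is a subspace of $X$ isomorphic to $c_0$, and $(e_n)$ is the image in $X_0$ of the unit vector basis. There is a bounded sequence $(\psi_n)$ in $X^*$ such that
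\begin{equation}\label{eq:psi}
\psi_n(e_m)=\delta_{nm}\qquad\text{and}\qquad\liminf_n|\psi_n(x)|=0\quad(x\in X),
\end{equation}
where $\delta_{nm}$ is the Kronecker symbol. Indeed, take Hahn--Banach extensions of the coordinate functionals, and subtract from each of them their weak-star limit along a free ultrafilter; this limit vanishes on $X_0$. (Compare the proof of \cite[Theorem~4.1]{KLMW}.) If $X_0$ is complemented, we compose the coordinate functionals with a projection instead, and then
\begin{equation}\label{eq:null}
\lim_n\psi_n(x)=0\qquad(x\in X).
\end{equation}

Put $t_k(x)=\sup_{n\geq k}|\psi_n(x)|$. The use of tails to obtain an LUR norm goes back to M.~I.~Kadets. We smooth them as in Kuiper's renorming of $c_0$ (see \cite[Chapters~II and~V]{DGZ} for both). Let
\[
M_k(t)=\bigl(\max\{0,\,1+2^k(|t|-1)\}\bigr)^2 .
\]
This is an even convex $C^1$ function which vanishes exactly for $|t|\leq1-2^{-k}$, and $M_k(1)=1$. Define
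\[
\tau_k(x)=\inf\Bigl\{r>0\colon\sum_{n\geq k}M_k\bigl(\psi_n(x)/r\bigr)\leq1\Bigr\}.
\]
Then $\tau_k$ is a seminorm, $t_k\leq\tau_k\leq2t_k$, and $\tau_k(e_n)=1$ for $n\geq k$.

\begin{lemma}\label{lem:tails}
Let $(\eta_k)$ be a summable sequence of positive numbers, and let $\Theta=\sum_k\eta_k\tau_k^2$.
\begin{enumerate}
\item[(a)] If $t_1(x)\leq1$, there are infinitely many $n$ such that
\[
\Theta(x+se_n)\leq\Theta(x)+4\eta_n|s|+O(s^2)\qquad(s\to0).
\]
\item[(b)] If \eqref{eq:null} holds, then $\Theta$ is Fr\'echet differentiable on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call $n$ \emph{slack} if, for every $k<n$, either $t_k(x)=0$ or
\[
|\psi_n(x)|<(1-2^{-k})\,t_k(x).
\]
We claim that infinitely many $n$ are slack. If $t_N(x)=0$ for some $N$, then all $n\geq N$ are slack. Otherwise, suppose that no $n>N$ is slack. For each $n>N$ there is then $k<n$ with $|\psi_n(x)|\geq(1-2^{-k})t_k(x)$. Now $t_k(x)\geq t_N(x)$ if $k\leq N$, and $t_k(x)\geq|\psi_k(x)|$ if $k>N$. Induction on $n$ gives
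\[
|\psi_n(x)|\geq t_N(x)\prod_{k<n}(1-2^{-k})\qquad(n>N).
\]
The infinite product is positive, so this contradicts \eqref{eq:psi}.

Let $n$ be slack and let $s$ be small. If $k>n$, then $\tau_k(x+se_n)=\tau_k(x)$. The same equality holds if $k<n$ and $t_k(x)>0$. Indeed, for all $r$ near $\tau_k(x)$, the $n$-th term of the sum defining $\tau_k$ vanishes both at $x$ and at $x+se_n$. If $k<n$ and $t_k(x)=0$, then $\tau_k(x+se_n)^2=s^2$. Finally, since $\tau_n(x)\leq2$,
\[
\tau_n(x+se_n)^2\leq\tau_n(x)^2+4|s|+s^2 .
\]
Summing over $k$ proves (a).

(b) If $\tau_k(x)=0$, then $\tau_k(x+h)^2=O(\|h\|^2)$. If $\tau_k(x)>0$, then by \eqref{eq:null} the sum $\sum_{n\geq k}M_k(\psi_n(y)/r)$ involves only a fixed finite set of terms for $(y,r)$ near $(x,\tau_k(x))$. At that point it equals $1$ and has a negative derivative in $r$. By the implicit function theorem, $\tau_k$ is $C^1$ near $x$. So each $\tau_k^2$ is Fr\'echet differentiable. The same holds for $\Theta$, because the Lipschitz constants of its terms on a bounded set are summable.
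\end{proof}

\section{The main construction}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be an orientable Banach space and let $X_0\subset X$ be isomorphic to $c_0$. Then $X$ has an equivalent norm $p$ such that $\NA(Z,p)$ contains no two-dimensional subspace, for every subspace $Z$ with $X_0\subset Z\subset X$. In particular, $p$ is a Read norm. Moreover:
\begin{enumerate}
\item[(a)] if $X$ has an equivalent LUR norm and $X_0$ is complemented, then $p$ can be chosen LUR;
\item[(b)] if $X^*$ is separable, then $p$ can be chosen both LUR and Fr\'echet differentiable.
\end{enumerate}
\end{theorem}

We isolate the nested intervals argument first.

\begin{lemma}\label{lem:nested}
Let $h\colon[0,\pi]\to\R$ be continuous and non-constant, and let $\ell_n(\theta)=a_n\cos\theta+b_n\sin\theta$ for $n\in\N$. Then there are $\theta\in[0,\pi]$ and signs $\eps_n=\pm1$ such that, for all large $n$,
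\begin{equation}\label{eq:signs}
\eps_n\ell_n(\theta)\geq0\qquad\text{and}\qquad\eps_n\sin\bigl(9^nh(\theta)\bigr)\leq-\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $n_0$ so that the range of $h$ has length at least $6\pi/9^{n_0}$, and put $J_{n_0-1}=[0,\pi]$. Suppose that $n\geq n_0$ and that $J_{n-1}$ is a compact interval for which $h(J_{n-1})$ has length at least $6\pi/9^n$.

The function $\ell_n$ changes sign at most once in $[0,\pi]$. So there are a compact interval $J\subset J_{n-1}$ and a sign $\eps_n$ such that $\eps_n\ell_n\geq0$ on $J$ and $h(J)$ has length at least $3\pi/9^n$. The set $\{t\colon\eps_n\sin t\leq-\frac12\}$ consists of intervals of length $2\pi/3$ which recur with period $2\pi$. Hence $h(J)$ contains a compact interval $I$ of length $2\pi/(3\cdot9^n)=6\pi/9^{n+1}$ on which $\eps_n\sin(9^nt)\leq-\frac12$.

By continuity, some compact interval $J_n\subset J$ is mapped by $h$ onto $I$. Then \eqref{eq:signs} holds throughout $J_n$, and the induction continues. Take $\theta\in\bigcap_nJ_n$.
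\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e_n$, $\psi_n$, $t_k$ and $\tau_k$ be as in Section~\ref{sec:prelim}, with \eqref{eq:null} in force if $X_0$ is complemented. Write $\widehat x$ for the class of $x$ in $X/X_0$, and fix an equivalent norm $q$ on $X/X_0$. Since $t_1$ is continuous on $X$ and is an equivalent norm on $X_0$, the formula
\[
|x|=\max\{q(\widehat x),\,t_1(x)\}
\]
defines an equivalent norm on $X$. Denote its closed unit ball by $D$.

\smallskip\noindent\emph{Step 1: definition of the norm.}
Let $W=\bigcap_n\ker\psi_n$. On $W$ we have $|w|=q(\widehat w)$, so the image $\widehat W$ of $W$ in $X/X_0$ is isomorphic to $W$ and is orientable. Extending and normalising, we obtain convex functions $B_m$ on $X/X_0$ which are $1$-Lipschitz for $q$, vanish at $0$, and separate antipodes on $\widehat W$. Put
\[
A_{2n}(x)=\psi_n(x),\qquad A_{2m-1}(x)=B_m(\widehat x),
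\]
and consider the odd and even parts
\[
\omega_j(x)=\tfrac12\bigl(A_j(x)-A_j(-x)\bigr),\qquad
\sigma_j(x)=\tfrac12\bigl(A_j(x)+A_j(-x)\bigr).
\]
We record the properties which will be used.
\begin{itemize}
\item All $\omega_j$ and $\sigma_j$ are $1$-Lipschitz for $|\cdot|$ and vanish at $0$, and $\sigma_j\geq0$.
\item The map $\omega=(\omega_j)\colon D\to Q$ is odd, and $\omega(x)\neq0$ for $x\neq0$. Indeed, if all even coordinates vanish, then $x\in W$, and some odd coordinate does not vanish.
\item Replacing $x$ by $x+se_n$ adds $s$ to $\omega_{2n}(x)$, and changes no other $\omega_j(x)$ and no $\sigma_j(x)$.
\end{itemize}
Let $\Theta$ be the function of Lemma~\ref{lem:tails} for $\eta_1=1$ and $\eta_k=\delta_{2k}^3$, $k\geq2$. For $x\in D$ define
\[
\Psi(x)=R(\omega(x))+\sum_j\delta_j^2\sigma_j(x),\qquad
\Phi(x)=q(\widehat x)^2+\Theta(x)+\Psi(x).
\]

We check that $\Psi$ is convex. Let $x,y\in D$, $0\leq\lambda\leq1$ and $z=\lambda x+(1-\lambda)y$. The numbers
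\begin{align*}
\alpha_j&=\lambda A_j(x)+(1-\lambda)A_j(y)-A_j(z),\\
\beta_j&=\lambda A_j(-x)+(1-\lambda)A_j(-y)-A_j(-z)
\end{align*}
are non-negative, and
\begin{align*}
\omega_j(z)&=\lambda\omega_j(x)+(1-\lambda)\omega_j(y)-\tfrac12(\alpha_j-\beta_j),\\
\sigma_j(z)&=\lambda\sigma_j(x)+(1-\lambda)\sigma_j(y)-\tfrac12(\alpha_j+\beta_j).
\end{align*}
By Lemma~\ref{lem:R}(b),
\[
R(\omega(z))\leq R\bigl(\lambda\omega(x)+(1-\lambda)\omega(y)\bigr)+\tfrac12\sum_j\delta_j^2(\alpha_j+\beta_j).
\]
The last sum is exactly what is gained in the terms $\delta_j^2\sigma_j(z)$. So Lemma~\ref{lem:R}(c) yields
\begin{equation}\label{eq:strong}
\Psi(z)\leq\lambda\Psi(x)+(1-\lambda)\Psi(y)-\frac{\lambda(1-\lambda)}2\sum_j\delta_j^3\bigl(\omega_j(x)-\omega_j(y)\bigr)^2 .
\end{equation}

Thus $\Phi$ is an even, convex and Lipschitz function on $D$, with $\Phi(0)=0$ and $\Phi(x)\geq|x|^2$. The set $\{x\in D\colon\Phi(x)\leq\frac14\}$ lies in $\frac12D$ and is the closed unit ball of an equivalent norm $p$. For $x\in D$ we have $p(x)<1$ if and only if $\Phi(x)<\frac14$, and $p(x)=1$ if and only if $\Phi(x)=\frac14$.

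Suppose that $p(x)=p(x_m)=1$ and $p(x+x_m)\to2$. The distance from $\frac12(x+x_m)$ to the unit sphere of $p$ tends to $0$, and therefore
\begin{equation}\label{eq:defect}
\tfrac12\Phi(x)+\tfrac12\Phi(x_m)-\Phi\bigl(\tfrac12(x+x_m)\bigr)\longrightarrow0 .
\end{equation}
All the summands of $\Phi$ are convex, so \eqref{eq:defect} holds for each of them. In particular, \eqref{eq:strong} gives
\begin{equation}\label{eq:omega}
\omega_j(x_m)\longrightarrow\omega_j(x)\qquad(j\in\N).
\end{equation}

\smallskip\noindent\emph{Step 2: there is no plane of norm attaining functionals.}
Let $X_0\subset Z\subset X$, and suppose that two linearly independent functionals $f,g\in Z^*$ span a subspace of $\NA(Z,p)$. For $\theta\in[0,\pi]$ put $f_\theta=f\cos\theta+g\sin\theta$. Choose $x_\theta\in Z$ with $p(x_\theta)=1$ and $f_\theta(x_\theta)=\|f_\theta\|$, where the norm is dual to $p|_Z$. We may take $x_\pi=-x_0$.

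If $\theta_m\to\theta$, then $f_\theta(x_{\theta_m})\to\|f_\theta\|$, whence $p(x_\theta+x_{\theta_m})\to2$. By \eqref{eq:omega}, every function $\theta\mapsto\omega_j(x_\theta)$ is continuous. Since $\omega(x_0)\neq0$, there is a least index $i$ for which $h(\theta)=\omega_i(x_\theta)$ is not identically zero. As $h(\pi)=-h(0)$, the function $h$ is not constant.

Apply Lemma~\ref{lem:nested} to $h$ and $\ell_n(\theta)=f_\theta(e_n)$. Let $\theta$ and $(\eps_n)$ be the result, and write $x=x_\theta$. The coordinates of $\omega(x)$ before the $i$-th one vanish. Hence, for all large $n$,
\[
\eps_nG_{2n}(\omega(x))\leq8^{-i}\eps_n\sin\bigl(9^nh(\theta)\bigr)+\sum_{l>i}8^{-l}
\leq8^{-i}\Bigl(-\frac12+\frac17\Bigr)\leq-\frac{8^{-i}}3 .
\]
Choose $n\geq2$ which satisfies this inequality, \eqref{eq:signs}, the estimate of Lemma~\ref{lem:tails}(a) at $x$, and $21\delta_{2n}<8^{-i}$.

For small $s>0$ the point $y=x+s\eps_ne_n$ belongs to $Z\cap D$, and $\widehat y=\widehat x$. Using Lemma~\ref{lem:R}(a), we get
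\begin{align*}
\Phi(y)-\Phi(x)&\leq s\bigl(\eps_n\,\partial_{2n}R(\omega(x))+4\delta_{2n}^3\bigr)+o(s)\\
&\leq s\,\delta_{2n}^2\Bigl(-\frac{8^{-i}}3+7\delta_{2n}\Bigr)+o(s).
\end{align*}
This is negative for small $s$, so $p(y)<1$. On the other hand,
\[
f_\theta(y)=\|f_\theta\|+s\eps_nf_\theta(e_n)\geq\|f_\theta\|>0
\]
by \eqref{eq:signs}. This contradiction proves the first assertion of the theorem.

\smallskip\noindent\emph{Step 3: proof of} (a).
Now $X/X_0$ is isomorphic to a subspace of $X$, so we may take $q$ to be LUR. Let $p(x)=p(x_m)=1$ and $p(x+x_m)\to2$. Applying \eqref{eq:defect} to the summand $q(\widehat x)^2$ gives $q(\widehat x-\widehat x_m)\to0$. Applying it to $\eta_k\tau_k^2$ gives $\tau_k(x_m)\to\tau_k(x)$ for every $k$, because
\[
\tfrac12\tau_k(x)^2+\tfrac12\tau_k(x_m)^2-\tau_k\bigl(\tfrac12(x+x_m)\bigr)^2\geq\tfrac14\bigl(\tau_k(x)-\tau_k(x_m)\bigr)^2 .
\]
By \eqref{eq:omega}, $\psi_n(x_m)\to\psi_n(x)$ for every $n$. Consequently, for every $k$,
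\[
\limsup_m t_1(x-x_m)\leq\limsup_m\bigl(\tau_k(x)+\tau_k(x_m)\bigr)\leq4t_k(x).
\]
The right hand side tends to $0$ as $k\to\infty$, by \eqref{eq:null}. Hence $|x-x_m|\to0$.

\smallskip\noindent\emph{Step 4: proof of} (b).
Here $X_0$ is complemented by Sobczyk's theorem. The dual of $X/X_0$ is separable, so $q$ can be chosen both LUR and Fr\'echet differentiable \cite[\S II.4]{DGZ}. As $(B_m)$ we take a total sequence in the dual unit ball of $q$. Then $\omega$ is linear and all $\sigma_j$ vanish. The norm $p$ is LUR by Step~3.

The function $R\circ\omega$ is a series of smooth functions with summable Lipschitz constants on $D$. Together with Lemma~\ref{lem:tails}(b), this shows that $\Phi$ is Fr\'echet differentiable in the interior of $D$. Let $p(x)=1$. By convexity, $\Phi'(x)x\geq\frac14$. Expanding the identity $\Phi\bigl((x+v)/p(x+v)\bigr)=\frac14$ at $x$, we obtain
\[
p(x+v)=1+\frac{\Phi'(x)v}{\Phi'(x)x}+o(|v|).\qedhere
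\]
\end{proof}

\section{Applicability of the main construction}\label{sec:appl}

We first answer (Q1).

\begin{theorem}\label{thm:LUR}
Let $X$ be a Banach space with an equivalent LUR norm and a complemented copy of $c_0$; for instance, let $X$ be any separable space containing $c_0$. Then $X$ has an equivalent LUR norm $p$ such that:
\begin{enumerate}
\item[(a)] $\NA(X,p)\setminus\{0\}$ is a dense $G_\delta$ subset of $X^*$;
\item[(b)] $\NA(X,p)$ contains no two-dimensional subspace;
\item[(c)] every proximinal hyperplane is strongly proximinal, but no subspace of finite codimension greater than one is proximinal.
\end{enumerate}
If $X^*$ is separable, then $p$ can also be taken Fr\'echet differentiable.
\end{theorem}

\begin{proof}
Separable spaces have LUR norms \cite[\S II.2]{DGZ}, and their copies of $c_0$ are complemented. Proposition~\ref{prop:LUR} and Theorem~\ref{thm:main} provide an LUR norm satisfying (b), and hence the second half of (c). They also give the last assertion.

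For an LUR norm, a non-zero functional attains its norm if and only if all its maximising sequences converge. By \v{S}mulyan's test, this happens exactly at the points of Fr\'echet differentiability of the dual norm. These points form a $G_\delta$ set, which is dense by the Bishop--Phelps theorem. This is (a).

Finally, let $y$ be a nearest point to $x$ in a subspace $Y$, and let $y_m\in Y$ satisfy $p(x-y_m)\to p(x-y)$. Since $p\bigl((x-y)+(x-y_m)\bigr)\geq2p(x-y)$, the LUR property gives $y_m\to y$. So every proximinal subspace is strongly proximinal.
\end{proof}

Part (c) answers the first half of (Q2). As Mart\'{\i}n points out in \cite{Martin1}, the second half then follows by forming a direct sum.

\begin{corollary}
For every $n\in\N$ there is an LUR space isomorphic to $c_0$ which has strongly proximinal subspaces of codimension $n$, and no proximinal subspace of any larger finite codimension.
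\end{corollary}

\begin{proof}
Let $X$ be $c_0$ with the norm of Theorem~\ref{thm:LUR}, and let $X_n=X\oplus_2\ell_2^{n-1}$. This space is LUR. If $H$ is a proximinal hyperplane of $X$, then $H\oplus\{0\}$ is proximinal in $X_n$, hence strongly proximinal, and it has codimension $n$. If $(f,g)\in\NA(X_n)$, then $f\in\NA(X)$. So a subspace of $\NA(X_n)$ of dimension $n+1$ would project onto a subspace of $\NA(X)$ of dimension at least two, which is impossible.
\end{proof}

We turn to (Q3). A \emph{compact line} is a linearly ordered set which is compact in its order topology. A \emph{tree} is a partially ordered set $\Upsilon$ in which every set $(0,t]=\{s\colon s\leq t\}$ is well-ordered. As in \cite{Haydon2}, we give $\Upsilon$ the coarsest topology for which these sets are clopen, and we assume that distinct nodes of limit height have distinct sets of strict predecessors. Then $\Upsilon$ is locally compact and Hausdorff, and the indicator functions of the sets $(0,t]$ span a dense subspace of $C_0(\Upsilon)$.

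\begin{theorem}\label{thm:CK}
Let $K$ be an infinite compact space. Suppose that there are countably many continuous maps $L_n\to K$ whose ranges have dense union, and that each compact space $L_n$ is of one of the following types:
\begin{enumerate}
\item[(a)] $C(L_n)$ has an equivalent LUR norm;
\item[(b)] $L_n$ carries a strictly positive finite Radon measure;
\item[(c)] $L_n$ is a compact line;
\item[(d)] $L_n$ is the one-point compactification of a tree.
\end{enumerate}
Then $C(K)$ has a Read norm.
\end{theorem}

\begin{proof}
The space $C(K)$ contains $c_0$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:stab}(a), it suffices to prove that $C(L)$ is orientable for every infinite $L$ of the four types. Case (a) is Proposition~\ref{prop:LUR}. In case (b), $C(L)$ injects into the LUR space $L_2(\mu)$.

In case (c), let $x\in S_{C(L)}$. Cover $L$ by finitely many intervals on each of which $x$ has oscillation less than $1$. An interval which contains two terms of an alternating chain contains two consecutive terms, and this is impossible. So the length of such a chain is at most the number of intervals, and Proposition~\ref{prop:order} applies.

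In case (d), Lemma~\ref{lem:stab}(b) reduces the problem to $C_0(\Upsilon)$. Fix any well-ordering of $\Upsilon$, and identify each node $t$ with the transfinite sequence which enumerates $(0,t]$. Order these sequences lexicographically, a sequence coming before its extensions. We obtain a linear order $\prec$ which extends the tree order, and in which each set $\{u\colon u\geq s\}$ is an interval.

Let $x\in S_{C_0(\Upsilon)}$. Choose a linear combination $y$ of the indicators of $(0,t_1],\dots,(0,t_r]$ with $\|x-y\|<\frac12$. Every alternating chain for $x$ lies in $T=\bigcup_l(0,t_l]$, and $y$ has the same signs as $x$ along it. Partition $T$ according to the value of $S(s)=\{l\colon s\leq t_l\}$. There are fewer than $2^r$ classes, and $y$ is constant on each of them.

We claim that each class is an interval of $(T,\prec)$. Let $s\prec u\prec s'$ in $T$ with $S(s)=S(s')$. Then $s<s'$, and therefore $s\leq u$. Pick $l$ with $u\leq t_l$. Then $l\in S(s)=S(s')$, so $u$ and $s'$ are comparable, and $u<s'$. Hence $S(s')\subset S(u)\subset S(s)$, which proves the claim. An alternating chain thus has at most one term in each class, and Proposition~\ref{prop:order} applies again.
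\end{proof}

Type (a) includes the Valdivia compacta and the compacta whose $\omega_1$-th derived set is empty \cite[Chapter~VII]{DGZ}. If $K$ itself is of type (a) and contains a non-trivial convergent sequence, then $C(K)$ contains a complemented copy of $c_0$, and Theorem~\ref{thm:LUR} gives an LUR Read norm. By Rudin's theorem \cite{Rudin} that monotonically normal compacta are continuous images of compact lines, Theorem~\ref{thm:CK} covers all of these as well.

Types (c) and (d) lead outside the reach of strict convexity. Haydon \cite{Haydon1} gave a tree for which $C_0(\Upsilon)$ has neither a strictly convex nor a G\^ateaux smooth equivalent norm. The continuous functions on the lexicographic cube $[0,1]^{\omega_1}$ have no strictly convex equivalent norm either \cite{HJNR}.

\begin{corollary}
There is a scattered compact space $K$ such that $C(K)$ has a Read norm, but has no equivalent norm which is strictly convex or G\^ateaux smooth. In particular, $C(K)$ does not inject into $\ell_\infty$ or into any $c_0(\Gamma)$.
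\end{corollary}

\section{Limits of the construction}\label{sec:limits}

Some hypothesis besides containing $c_0$ is needed in Theorem~\ref{thm:main}. As noted in \cite[\S5]{KLMW}, a theorem of Partington \cite{Partington} implies that $\ell_\infty(\Gamma)$ has no Read norm for uncountable $\Gamma$. The next result shows that, up to passing to a square, orientability is exactly what our conclusion about intermediate subspaces requires.

\begin{prop}
Let $X$ be a Banach space and let $V=c_0\oplus X\oplus X$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is orientable;
\item[(ii)] $V$ has an equivalent norm which is a Read norm on every subspace containing the summand $c_0$;
\item[(iii)] $V$ has an equivalent norm for which this summand is not proximinal in any subspace in which it has codimension two.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:stab} and Theorem~\ref{thm:main} show that (i) implies (ii), and it is clear that (ii) implies (iii).

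Let $p$ be as in (iii). Consider the Lipschitz convex functions $x\mapsto p(u,ax,bx)$, where $a,b$ are rational and $u$ runs through a countable dense subset of $c_0$. Suppose that they do not distinguish some $z\neq0$ from $-z$. Then, for all $u\in c_0$ and $a,b\in\R$,
\[
p(u,az,bz)=p(u,-az,-bz)=p(-u,az,bz).
\]
By convexity, $p(0,az,bz)\leq p(u,az,bz)$. So $c_0$ is proximinal in $c_0\oplus\R z\oplus\R z$, contrary to (iii).
\end{proof}

This does not show that orientability is necessary for a Read norm on the whole space. So (Q3) remains open in general, and in particular we do not know the answer to the first part of the next problem.

\begin{problem}
Does every strictly convex space containing $c_0$ have a Read norm? Can complementation be omitted in Theorem~\ref{thm:main}(a)?
\end{problem}

Our construction uses a copy of $c_0$ in an essential way. We finish with a limitation of the earlier method on spaces without $c_0$. In \cite{KLMW}, a linear subspace of $X^*$ is called \emph{weak-star modest} if it meets some separable weak-star dense operator range only at $0$. By the remarks after \cite[Definition~2.3]{KLMW}, this range may be taken to be $T(\ell_1)$ with $T$ injective. Problem~5.4 of that paper asks whether every space with weak-star separable dual which fails the Radon--Nikod\'ym property has a norm with $\Lin\NA(X)$ weak-star modest.

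Recall that $X$ has the \emph{convex point of continuity property} if every non-empty closed bounded convex subset has a point at which its weak and norm topologies agree. The predual of the James tree space is separable, has this property, and fails the Radon--Nikod\'ym property \cite{BR}. So the next proposition answers that problem in the negative. It is a quick consequence of a theorem of Borwein, Jim\'enez-Sevilla and Moreno \cite{BJM}, and we include a proof of their result for completeness.

\begin{prop}
If $X$ has the convex point of continuity property, then $\Lin\NA(X)$ is not weak-star modest for any equivalent norm.
\end{prop}

\begin{proof}
Suppose that $T\colon\ell_1\to X^*$ is injective, has weak-star dense range, and satisfies $T(\ell_1)\cap\Lin\NA(X)=\{0\}$. Let $v_n$ be the images of the unit vectors, and put
\[
p(x)=\|x\|+\sum_n2^{-n}|v_n(x)| .
\]
By \cite[Lemma~2.1(c)]{KLMW}, every norm-one functional in $\NA(X,p)$ has the form $g+\sum_n2^{-n}c_nv_n$, with $g\in\NA(X)$ and $0\neq(c_n)\in\ell_\infty$. Such a functional is not in $\NA(X)$. Hence $\NA(X)\cap\NA(X,p)=\{0\}$.

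The theorem of \cite{BJM} says that this is impossible. Indeed, let $U_1,U_2$ be the two unit balls, and let $z$ be a point of continuity of $C=\overline{U_1+U_2}$. Since $X$ is infinite-dimensional, $z$ is a boundary point of $C$. Choose nets $(a_\alpha)$ in $U_1$ and $(b_\alpha)$ in $U_2$ which are weak-star convergent in $X^{**}$ and satisfy $a_\alpha+b_\alpha\to z$. The double net $(a_\alpha+b_\beta)$ lies in $C$ and converges weakly to $z$, so it converges in norm. It follows that $(a_\alpha)$ is norm Cauchy, and hence $z\in U_1+U_2$. A non-zero functional supporting $C$ at $z$ then attains its supremum on both balls.
\end{proof}

\end{document}
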